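\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\AD}{\bar{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Holomorphic spheres and hyperbolic monopoles of any rank and mass}
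\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81T13, 53C07}

\begin{abstract}
We describe $U(n)$ hyperbolic monopoles with arbitrary real masses by
holomorphic spheres in Grassmannians, and decide which spheres occur.
This characterises the spectral curves of $SU(2)$ monopoles, and shows
that monopoles are determined by their connection at infinity precisely
when there are at most two masses.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we study monopoles on hyperbolic space by allowing their
masses to vary. The oriented geodesics of $\bbH^3$ are parametrised by
\[ Z=Q-\AD,\qquad Q=\bbP^1\times\bbP^1,\qquad \AD=\{u=\bar z\},\]
where $(u,z)$ is the geodesic from $\bar u$ to $z$. Reversing geodesics
gives the real structure $\sigma(u,z)=(\bar z,\bar u)$. Over $Z$ the
line bundle $L=\cO(1,-1)$ has real powers $L^s$.

A $U(n)$ {\em monopole} consists of a unitary connection $A$ on a
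Hermitian bundle $E$ of rank $n$ over $\bbH^3$ and a skew-adjoint
endomorphism $\Phi$ such that $d_A\Phi=*F_A$ and
\begin{equation}\label{eq:decay}
|F_A|=O(e^{-(1+\epsilon)r})\quad\mbox{for some }\epsilon>0,
\end{equation}
where $r$ is the distance from the origin. For $SU(2)$ these are the
usual finite energy monopoles (Remark~\ref{rem:energy}). We identify
gauge equivalent monopoles.

The field $\phi=i\Phi$ has a limit at infinity with constant eigenvalues
$\mu_1<\dots<\mu_l$, the {\em masses}. Its eigenbundles $V_1,\dots,V_l$
over $\bbP^1$ inherit unitary connections, which together form the {\em
connection at infinity}. An $SU(2)$ monopole of mass $m$ and charge $k$
has masses $\pm m$ and $V_1=\cO(-k)$. A {\em flat summand} of mass $\mu$
is a line subbundle spanned by a parallel section on which $\phi=\mu$.
Along a geodesic with arclength $\tau$ we have the {\em scattering
equation}
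\begin{equation}\label{eq:scat}
\nabla_\tau v=\phi v .
\end{equation}

Braam and Austin \cite{BA} found that an $SU(2)$ monopole of
half-integer mass is determined by its connection at infinity, and
described that connection by a map to projective space. Norbury
\cite{Nor} proved the first statement for every real mass. Murray,
Norbury and Singer \cite{MNS} then associated to an $SU(2)$ monopole of
charge $k$ and any mass a rational normal curve in $\bbP^k$, its {\em
holomorphic sphere}, which gives both the spectral curve and the
connection at infinity. They did not determine which spheres occur. In
higher rank, Murray and Singer \cite{MS1} constructed spectral data for
real masses, and Chan \cite{Chan} obtained holomorphic spheres from the
ADHM construction when the masses are distinct and integral or
half-integral. Our main theorem allows any rank, masses and symmetry
breaking, and includes a converse.

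Let $q:\bbP^1\to\Gr(p,k+p)$ be holomorphic and let $V\subset\cO^{k+p}$
be the pull-back of the tautological bundle. We call $q$ {\em full} if
$\cO^{k+p}/V\cong\cO(1)^k$. For $p=1$ this says that $q$ is a rational
normal curve. Representing $q$ by holomorphic frames of $V$, we obtain a
matrix $q(\bar u)^*q(z)$, which is a map of bundles over $Q$ from $V$ to
the conjugate of $V^*$. Its cokernel $\cG_q$ is supported on a $(k,k)$
curve $\Sigma_q\subset Z$. Put
\begin{equation}\label{eq:delta}
\delta(q)=\inf\{s>0\ |\ H^0(\cG_q\otimes L^s(0,-2))\neq0\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{thm}\label{th:sphere}
(i) Given a $U(n)$ monopole for which $V_1$ has rank $p$ and degree
$-k$, there is a full map $q:\bbP^1\to\Gr(p,k+p)$, unique up to
$U(k+p)$, such that $V_1$ with its connection is the pull-back of the
tautological bundle. The curve $\Sigma_q$ is the set of geodesics on
which \eqref{eq:scat} has a solution $v\neq0$ with $e^{-\mu_1\tau}v$
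bounded as $\tau\to\infty$ and tending to zero as $\tau\to-\infty$.

(ii) Let $q$ be any full map with $k\geq1$. Then $\delta(q)>0$, and $q$
comes from a monopole with $\mu_2-\mu_1=\delta$ if and only if
$0<\delta\leq\delta(q)$.

(iii) If $0<\delta=\mu_2-\mu_1\leq\delta(q)$, then $q$ comes from
exactly one monopole with just the two masses $\mu_1,\mu_2$ and no flat
summand of mass $\mu_2$. Its rank is $k+p-h^0(\cG_q\otimes
L^\delta(0,-2))$.
\end{thm}

Thus every full sphere belongs to a family of $U(k+p)$ monopoles, and
the rank drops only at the critical gap $\delta(q)$. For $k\geq2$ the
$SU(2)$ monopoles appear when the rank drops as far as it can.

\begin{thm}\label{th:curve}
Let $m>0$, $k\geq1$, and let $\Sigma\subset Z$ be a $\sigma$-invariant
$(k,k)$ curve, not assumed reduced or irreducible. The following are
equivalent.

(a) $\Sigma$ is the spectral curve of an $SU(2)$ monopole of mass $m$.

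(b) $L^{2m+k}|_\Sigma$ is trivial and $H^0(\Sigma,L^s(k-2,0))=0$ for
$0<s<2m+2$.

(c) $L^{2m+k}|_\Sigma$ is trivial and $\Sigma=\Sigma_q$ for a full map
$q:\bbP^1\to\bbP^k$ with $2m\leq\delta(q)$.

If they hold and $k\geq2$ then $2m=\delta(q)$, so the sphere determines
the mass.
\end{thm}

The equivalence of (a) and (b) is the hyperbolic counterpart of
Hitchin's theorem \cite{Hit2}. The sufficiency of (b) is stated as an
open problem by Norbury and Rom\~ao \cite[\S2]{NR}. An earlier form was
conjectured for half-integer masses in \cite{MS2}; see
Remark~\ref{rem:integer}.

The restriction to two masses in Theorem~\ref{th:sphere}(iii) cannot be
removed, even if the whole connection at infinity is given.

\begin{thm}\label{th:holo}
Fix masses $\mu_1<\dots<\mu_l$ and their multiplicities. The monopoles
with these data are all determined by their connections at infinity if
and only if $l\leq2$.
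\end{thm}

The counterexample for $l=3$ exists for all masses and has gauge group
$SU(3)$ when their sum is zero. It shows that the uniqueness asserted
for $SU(N)$ in \cite[Theorem 12(1)]{Chan} fails for $N\geq3$. What
replaces uniqueness is Theorem~\ref{th:raise}, which classifies all
$U(n)$ monopoles by towers of holomorphic spheres, one for each gap
between masses.

Our method is to move the largest mass continuously while keeping the
rest of the twistor bundle fixed. In Euclidean space this would amount
to changing the length of the last interval of the Nahm data
\cite{HM,Dan}. Here we have no Nahm transform for real masses, and we
exclude singularities by a maximum principle instead. We do not derive
\eqref{eq:decay} from finite energy when $n>2$, and we do not decide the
analogue of Theorem~\ref{th:holo} for other compact groups.

Section~\ref{sec:twistor} describes the twistor bundles of monopoles.
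Section~\ref{sec:pos} proves the positivity result that we need, and
Section~\ref{sec:mass} varies the mass. Theorems~\ref{th:sphere} and
\ref{th:curve} are proven in Section~\ref{sec:sphere} and
Theorem~\ref{th:holo} in Section~\ref{sec:axial}. The final section
contains a vanishing theorem which is used in Section~\ref{sec:mass} and
whose proof does not depend on the deformation.

\section{Twistor bundles}\label{sec:twistor}
Use upper half-space coordinates $X=(x,t)\in\bbC\times\bbR^+$. The
geodesics through $X$ form the {\em star} $C_X\subset Z$, given by
\[ z=x+t\lambda,\qquad u=\bar x-t/\lambda,\qquad\lambda\in\bbP^1,\]
on which $\sigma$ acts by $\lambda\mapsto-1/\bar\lambda$. We orient
$\bbH^3$ so that the Bogomolny equation reads
\begin{equation}\label{eq:bog}
[\nabla_{\bar x},t\nabla_t+\phi]=0,\qquad
t\nabla_t\phi=2t^2[\nabla_{\bar x},\nabla_x].
\end{equation}
This is the integrability condition for the operators
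\begin{equation}\label{eq:lax}
D_1=2t\nabla_{\bar x}+\lambda(t\nabla_t-\phi-\lambda\partial_\lambda),
\qquad D_2=t\nabla_t+\phi+\lambda\partial_\lambda-2\lambda t\nabla_x .
\end{equation}

For a sheaf $\cE$ write $\cE^\sigma=\sigma^*\overline{\cE}$, and for a
bundle write $\cE^\dagger=(\cE^\sigma)^*$. A {\em pairing} on $\cE$ is a
Hermitian map $\cE\to\cE^\dagger$; it pairs the fibres at points
exchanged by $\sigma$. A bundle $V$ on $\bbP^1$ is pulled back to $Q$ by
$z$ unless we say otherwise, so $V^\dagger$ is pulled back by $u$. We
often omit tensor signs.

We use the twistor correspondence \cite{Ati,Hit1,MS1} in the following
form. Let $\cE$ be a holomorphic bundle on $Z$. On the open set of $X$
for which $\cE|_{C_X}$ is trivial, the bundle $E_X=H^0(C_X,\cE)$ carries
a complex solution $(\nabla,\phi)$ of the Bogomolny equation, depending
continuously and functorially on $\cE$. Local holomorphic sections of
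$\cE$ are the solutions $\Psi(X,\lambda)$ of $D_1\Psi=D_2\Psi=0$, and
elements of the fibre over a geodesic solve \eqref{eq:scat}. A
non-degenerate pairing on $\cE$ gives a parallel non-degenerate
Hermitian form on $E$ for which $\phi$ is self-adjoint. Every solution
on $\bbH^3$ arises from its twistor bundle in this way.

The bundle $L^s$ is the twistor bundle of the trivial line bundle with
$\phi=-s$. Its sections are $\Psi=\lambda^sf(u,z)$, where
$\arg\lambda=-\arg(\bar z-u)$ and $f$ is holomorphic with $(\bar
z-u)^{-s}f$ single valued. We refer to such a section by $f$. The bundle
$L^s$ has a canonical pairing. Since $\overline{(-1/\bar\lambda)}\,
\lambda=-1$, the pairing on $L=\cO(1,-1)$ is
\begin{equation}\label{eq:sign}
\langle f',f\rangle=-\overline{(f'\circ\sigma)}\,f .
\end{equation}

\subsection{Admissible bundles}
\begin{defn}
A {\em filtered bundle} with masses $\mu_1\leq\dots\leq\mu_l$ is a
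holomorphic bundle $\cE$ on $Z$ with an increasing filtration $\cE_j$, a
decreasing filtration $\cE^j$, and isomorphisms
\[ \cE_j/\cE_{j-1}\cong V_jL^{-\mu_j},\qquad
\cE^j/\cE^{j+1}\cong U_jL^{-\mu_j},\qquad 1\leq j\leq l,\]
where $V_j$ is pulled back by $z$ and $U_j$ by $u$. We require that
$\cE=\bigoplus\cE_j\cap\cE^j$ in a deleted neighbourhood of $\AD$, and
that the resulting isomorphisms $h_j:V_j\to U_j$ extend across $\AD$ as
holomorphic isomorphisms.

It is {\em admissible} if it has a non-degenerate pairing for which
$\cE^{j+1}$ is the annihilator of $\cE_j$, so that $U_j=V_j^\dagger$,
and each $h_j|_{\AD}$ is positive definite.
\end{defn}

The next result extends to arbitrary symmetry breaking facts found in
\cite{MS1} and \cite[\S2]{MNS}.

\begin{prop}\label{th:adm}
The twistor bundle of a monopole is admissible. Here $\cE_j$ consists of
the solutions of \eqref{eq:scat} for which $e^{-\mu_j\tau}v$ is bounded
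as $\tau\to\infty$, the $V_j$ are the eigenbundles at infinity, and
$h_j|_{\AD}$ are their metrics.
\end{prop}
\begin{proof}
In the radial gauge the angular components of $A$ have radial
derivatives $O(e^{-\epsilon r})$, so they converge uniformly to a
continuous connection at infinity. The radial derivative of $\phi$ is
$O(e^{-(1+\epsilon)r})$ and its angular covariant derivatives are
$O(e^{-\epsilon r})$, so $\phi$ has a parallel limit. Thus the $V_j$ are
defined, and their connections give them holomorphic structures with
continuous holomorphic frames. Near each boundary point there is a gauge
in which $A$ is continuous up to the boundary of the ball and
$\phi=\mu+O(e^{-r})$, where $\mu=\diag(\mu_j)$. In this gauge
\eqref{eq:scat} is
\[ \dot v=(\mu+R)v,\qquad |R|=O(e^{-r}).\]
By Levinson's theorem on integrable perturbations of diagonal systems
\cite[Ch.~3, \S8]{CL}, $e^{-\mu_j\tau}v$ converges for $v\in\cE_j$,
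locally uniformly in the geodesic, and the limit is a continuous
isomorphism $\cE_j/\cE_{j-1}\to V_jL^{-\mu_j}$.

We show that these maps are holomorphic by descending induction on $j$.
Suppose $\cE_j$ is holomorphic and $v$ is a holomorphic section of it.
On the line $u=\infty$ we have $\nabla_{\bar x}v=0=(t\nabla_t+\phi)v$,
and the first equation passes weakly to $\lim_{t\to0}t^{\mu_j}v$. On the
line $z=\infty$ we have $\nabla_xv=0=(t\nabla_t-\phi)v$. Since
$A_x=O(t^{-2})$ as $t\to\infty$, the limit of $t^{-\mu_j}v$ is
annihilated by $\partial_x=\partial_{\bar u}$. Every line in either
ruling of $Q$ has one of these forms in suitable coordinates. Hence
$\cE_j\to V_jL^{-\mu_j}$ is holomorphic, and so is its kernel
$\cE_{j-1}$.

The pairing is the inner product of a solution with a solution along the
reversed geodesic. As a geodesic approaches $\AD$, the integral
$\int|R|$ over the whole geodesic tends to zero. Given $v_0$ in the
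$j$th block, solve for $e^{-\mu_j\tau}v$ by a contraction, integrating
the blocks $i\geq j$ from $+\infty$ and the others from $-\infty$. This
gives a solution in $\cE_j$ with limit $v_0$ and with
$e^{-\mu_j\tau}v=v_0+O(|v_0|\int|R|)$ for all $\tau$. Since the pairing
is independent of $\tau$, such solutions pair to zero for different $j$,
and for equal $j$ their pairing tends to the metric of $V_j$. So $\cE$
splits as required and $h_j$ is continuous up to $\AD$. Each line of
either ruling meets $\AD$ once, so the singularity is removable.
\end{proof}

\subsection{Behaviour at infinity}
\begin{prop}\label{th:inf}
(a) A filtered bundle is trivial on $C_X$ for all $X$ outside a compact
set, which can be chosen locally uniformly in a continuous family.

(b) If the bundle is admissible then, near infinity, the Hermitian form
on $E$ is positive and \eqref{eq:decay} holds. The eigenbundle of mass
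$\mu$ at infinity has a holomorphic filtration whose quotients are the
$V_j$ with $\mu_j=\mu$, with metrics $h_j|_{\AD}$. The filtration $\cE_j$
is the filtration by growth rates, refined accordingly.
\end{prop}
\begin{proof}
Work near the boundary point $x=0$, with holomorphic frames for $V_j$
and $U_j$ near $0$. Put $\mu=\diag(\mu_j)$, $h=\diag(h_j)$ and
$\kappa=(t^{\mu_2-\mu_1},\dots,t^{\mu_l-\mu_{l-1}})$. Call a function
{\em regular} if it is analytic in $(x,\bar x,t^2,\kappa)$ for small
$x,t$ and all $\kappa\in[0,1]^{l-1}$.

Choose $\rho$ so that $\cE=\bigoplus V_jL^{-\mu_j}$ on
$\{|u|,|z|<2\rho\}-\AD$. There a section is a column vector $y$ whose
$j$th block is a section of $L^{-\mu_j}$. A holomorphic splitting of the
filtration $\cE_j$ over the Stein set $\{\rho<|u|\leq\infty,\
|z|<\rho/2\}$ gives a second vector $y^o$. For $|x|<\rho/4$ put
\[ Y=(\bar x-u)^\mu y,\qquad Y^o=(\bar x-u)^\mu y^o .\]
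For $\rho<|u|<2\rho$ and $|z|<\rho/2$ these are single valued and
$Y^o=PY$, where $P$ is block upper unipotent and holomorphic in
$u,z,\bar x$. Solving successive additive Cousin problems in $u$ gives
$P=P_o^{-1}P_i$. Here $P_o$ and $P_i$ are block upper unipotent, $P_o$
is holomorphic for $\rho<|u|\leq\infty$, $P_i$ is holomorphic for
$|u|<2\rho$, and $P_i=1$ at $u=\bar x$. Then
\[ \eta=t^{-\mu}P_oY^o=t^{-\mu}P_iY\]
trivialises $\cE$ over the disc $|\lambda|\leq1$ of $C_X$. Since $\bar
x-u=t/\lambda$, on the unit circle we have $\eta=M\lambda^{-\mu}y$ with
$M=t^{-\mu}P_it^\mu$.

The same construction for $\cE^j$, with $u$ and $z$ interchanged and
$(z-x)^{-\mu}hy$ in place of $Y$, gives a trivialisation $\eta'$ over
$|\lambda|\geq1$. On the unit circle $\eta'=M'\lambda^{-\mu}hy$, where
$M'=t^\mu P_i't^{-\mu}$ and $P_i'$ is block lower unipotent, holomorphic
in $u,z,x$, and equal to $1$ at $z=x$. The transition function
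\[ T=M'hM^{-1}\]
is therefore holomorphic in $(x,\bar x,t\lambda,t/\lambda)$ and
polynomial in $\kappa$. Treating $\kappa$ as an independent variable,
$T=h(\bar x,x)$ at $t=0$.

By the implicit function theorem, for small $x,t$ there is a unique
$S(\lambda)$, holomorphic and invertible for $|\lambda|\leq1$, with
$S(0)=1$ and $TS$ holomorphic and invertible for $|\lambda|\geq1$. It is
analytic in $(x,\bar x,t,\kappa)$ and equals $1$ at $t=0$. So $\cE$ is
trivial on $C_X$, with sections $\eta=Sc$ for constant vectors $c$. All
choices can be made continuously in a family, and the boundary is
compact. This proves (a).

By uniqueness, $S$ is invariant under $(t,\lambda)\mapsto(-t,-\lambda)$
with $\kappa$ fixed. Hence
\begin{equation}\label{eq:H}
H:=(TS)(\infty)=h(\bar x,x)+t^2\cdot(\mbox{regular}).
\end{equation}
In the admissible case take $\eta'$ dual to $\eta$ under the pairing.
Then $H$ is the Hermitian form on $E_X$ in the frame $c$, and it is
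positive for small $t$.

At $\lambda=0$ we have $c=t^{-\mu}P_\infty Y^o$, where
$P_\infty=P_o|_{u=\infty,z=x}$ is independent of $t$ and $Y^o$ is a fixed
holomorphic trivialisation of $\cE$ along the line $u=\infty$. It follows
from \eqref{eq:lax} that
\[ t\nabla_t+\phi=t\partial_t+\mu,\qquad A_{\bar x}=
-t^{-\mu}(\partial_{\bar x}P_\infty)P_\infty^{-1}t^\mu .\]
Taking adjoints,
\[ t\nabla_t-\phi=t\partial_t+H^{-1}t\partial_tH-H^{-1}\mu H,\qquad
A_x=H^{-1}\partial_xH-H^{-1}A_{\bar x}^*H .\]
As $h$ commutes with $\mu$, \eqref{eq:H} shows that $(\phi-\mu)/t^2$,
$A_t/t$, $A_x$ and $A_{\bar x}$ are regular. Let $\epsilon$ be the least
of $1$ and the non-zero gaps $\mu_{j+1}-\mu_j$. The curvature is
$O(t^{\epsilon-1})$ in the Euclidean norm, so $O(t^{1+\epsilon})$ in the
hyperbolic norm. At $t=0$ the matrix $A_{\bar x}$ is strictly block
upper triangular and links only blocks of equal mass, which gives the
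statement about the eigenbundles. Finally the solutions of
\eqref{eq:scat} on vertical geodesics are $c=t^{-\mu}P_\infty Y^o$ with
$Y^o$ constant, and every geodesic is vertical in suitable coordinates.
This gives the last statement.
\end{proof}

\begin{remark}\label{rem:energy}
It is shown in \cite{MS1} and \cite[\S2]{MNS} that the twistor bundle of
a finite energy $SU(2)$ monopole is an extension of $L^{-m}(0,k)$ by
$L^m(0,-k)$, and that the pairing on the subbundle is a polynomial which
is positive on $\AD$. The bundle is therefore admissible and
\eqref{eq:decay} holds. Conversely \eqref{eq:decay} implies finite
energy.
\end{remark}

\subsection{Absence of singularities}
For any monopole $\nabla^*\nabla\phi=0$, so $\tr(\phi-c)^{2N}$ is
subharmonic. Taking $c=(\mu_1+\mu_l)/2$ and letting $N\to\infty$, the
maximum principle gives
\begin{equation}\label{eq:max}
\mu_1\leq\phi\leq\mu_l .
\end{equation}
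In particular a monopole with one mass is flat.

\begin{lemma}\label{th:nosing}
Let $\cE$ be admissible and let $\Omega$ be the set of $X$ for which
$\cE|_{C_X}$ is trivial. If $\tr\phi^2$ is bounded on $\Omega$ then
$\Omega=\bbH^3$, and $\cE$ is the twistor bundle of a monopole.
\end{lemma}
\begin{proof}
The complement of $\Omega$ is compact. Suppose it is non-empty, and take
$X_0$ in it at maximal distance $R$ from the origin. On the connected
set $r>R$ the Hermitian form is positive and $|\phi|$ is bounded. Choose
$X_i\to X_0$ with $R<r(X_i)<R+1$.

Since $r$ is convex along geodesics, each geodesic $\gamma$ through
$X_i$ contains a ray from $X_i$ that stays in $r>R$ and meets the sphere
$r=R+1$ within distance $2R+2$. By \eqref{eq:scat}, the norms on
$\cE_\gamma$ given by evaluation at $X_i$ and at this point of the sphere
are uniformly equivalent. By compactness the latter norms are uniformly
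equivalent to a fixed continuous metric on $\cE$. Orthonormal bases of
$E_{X_i}$ therefore give holomorphic frames of $\cE|_{C_{X_i}}$ which are
uniformly bounded, together with their dual frames. By Montel's theorem
a subsequence converges to a holomorphic frame on $C_{X_0}$, a
contradiction. Thus $\Omega=\bbH^3$, and the rest follows from
Proposition~\ref{th:inf}.
\end{proof}

\section{Positive definite sheaves}\label{sec:pos}
Let $\cM$ be the sheaf of meromorphic functions. A {\em Hermitian sheaf}
is a coherent sheaf $\cG$ on $Q$, of pure dimension one and supported in
$Z$, with a Hermitian form $B:\cG^\sigma\times\cG\to\cM/\cO$ that
identifies $\cG^\sigma$ with ${\mathcal Hom}(\cG,\cM/\cO)={\mathcal
Ext}^1(\cG,\cO)$. Its support $\Sigma=\{\psi=0\}$, counted with
multiplicity, is a $(k,k)$ curve. Since $\Sigma$ misses $\AD$, both
projections are finite on it. The sheaves $\cG_s=\cG\otimes L^s$ are
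again Hermitian. We call $\cG$ {\em nonspecial} if $\cG(-1,-1)$ has no
cohomology. This is an open condition on $s$. Note that
\[ \cG_s(0,-2)=\cG_{s+1}(-1,-1).\]

If $W$ is a bundle on $\bbP^1$ and $g:W^\dagger\to W$ is Hermitian and
invertible along $\AD$, then $\coker g$ is a nonspecial Hermitian sheaf,
with $B$ the polar part of $g^{-1}$. We write $g>0$ if $g^{-1}$ is
positive definite on $\AD$. The following converse is close to the
resolutions of Bielawski and Schwachh\"ofer \cite{BS}. Ample means a sum
of line bundles of positive degree.

\begin{lemma}\label{th:res}
Let $\cG$ be a nonspecial Hermitian sheaf. There is a unique
presentation
\[ 0\to W^\dagger\stackrel{g}{\to}W\to\cG\to0\]
with $W$ ample, $g$ Hermitian and $B$ the polar part of $g^{-1}$. The
bundle $W$ depends only on the sheaf $\cG$, has degree $k$, and has rank
$k-h^0(\cG(0,-2))$.

The space $N=H^0(\cG(0,-1))$ has dimension $k$. The map
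$N\otimes\cO(0,1)\to W$ is onto with trivial kernel bundle, and the
kernel $K$ of $N\otimes\cO(0,1)\to\cG$ is a bundle pulled back by $u$.
\end{lemma}
\begin{proof}
Let $\pi_u,\pi_z$ be the projections. The rank $k$ bundle
$\pi_{u*}\cG(0,-1)$ has no cohomology after twisting by $\cO(-1)$, so it
is $N\otimes\cO$. Hence $\dim N=k$, $H^1(\cG(0,-1))=0$, and $N$ generates
$\cG(0,-1)$. It follows that $\pi_{z*}\cG=\bigoplus_{j=1}^k\cO(a_j)$ with
$a_j\geq0$ and $\sum a_j=k$.

Let $W$ be the sum of the positive summands. It is the image of
$N\otimes\cO(1)$ and has the stated rank, and the kernel of
$H^0(\cO(a-1))\otimes\cO(1)\to\cO(a)$ is $\cO^{a-1}$. The map $W\to\cG$
is onto, and its kernel $U$ is locally free because $\cG$ is pure. All
direct images under $\pi_u$ of $U(0,-1)$ and $K(0,-1)$ vanish, so $U$
and $K$ are trivial on the fibres of $\pi_u$ and are pulled back by $u$.
Also $H^0(U)=0$, because $H^0(W)$ injects into $H^0(\cG)$. Thus $U^*$ is
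ample.

For any resolution $0\to U'\to W'\to\cG\to0$ of this type there is an
exact sequence $0\to W'\to\pi_{z*}\cG\to H^1(U')\otimes\cO\to0$, which
identifies $W'$ with $W$. Dualising our resolution and using $B$ gives
one such resolution, $0\to W^\dagger\to U^\dagger\to\cG\to0$. Hence
$U\cong W^\dagger$, and the inclusion of $U$ becomes a map $g$ whose
inverse has polar part $B$. The difference between $g^{-1}$ and its
adjoint is a holomorphic section of $W^\dagger\otimes W^*$, so it is
zero.
\end{proof}

When $\cG_s$ is nonspecial we write $W_s,g_s,N_s,K_s$ for these objects.
Let $G_s$ be the pull-back of $g_s^{-1}$ to $N_s\otimes\cO(0,1)$. Thus
$G_s(\nu',\nu)$ is the unique rational section of $\cO(-1,-1)$ with polar
part $B(\nu',\nu)$.

\begin{lemma}\label{th:cont}
Let $\cG_s$ be nonspecial for $s$ in an interval $J$, and let
$\cG_{s+1}$ be nonspecial for $s$ in its interior. If $G_s$ is positive
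definite at a point of $\AD$ for one $s\in J$, then $g_s>0$ for all
$s\in J$.
\end{lemma}
\begin{proof}
The $N_s$ form a real analytic bundle over $J$. The form $G_s$ depends
analytically on $s$, since $\psi G_s$ is the unique extension of $\psi B$
from $\Sigma$ to a section of $\cO(k-1,k-1)$. In the interior of $J$ we
have $\rk W_s=k$, so $G_s$ is non-degenerate on $\AD$, and hence positive
definite. At an endpoint it is semi-definite, and it is the pull-back of
the non-degenerate form $g_s^{-1}$ by a surjection.
\end{proof}

The next result takes the place of the appeal in \cite{MNS} to the
connectedness of the moduli space.

\begin{prop}\label{th:pos}
Let $\cG=\coker g$ with $W$ ample and $g>0$, and let $c>0$. If $\cG_s$
is nonspecial for $-c\leq s<1$, then $W_s\cong\cO(1)^k$ and $g_s>0$ for
$-c\leq s<0$.
\end{prop}
\begin{proof}
By Lemmas~\ref{th:res} and \ref{th:cont} it suffices to show that $G_s$
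is positive definite at $(0,0)\in\AD$ for small $s<0$. At $s=0$ it is
semi-definite, and its null vectors are $zf$ for $f\in H^0(W(-2))$.
Extend such a vector to an analytic family $\nu_s\in N_s$. We claim that
\begin{equation}\label{eq:cross}
G_s(\nu_s,\nu_s)(0,0)=-\frac{s}{\pi}\int_{\bbC}|f|^2\,dx_1dx_2+O(s^2),
\end{equation}
where $z=x_1+ix_2$ and $|f|^2=g^{-1}(f,f)(\bar z,z)$. This suffices,
since the terms linking the null space to a complement are $O(s)$.

The section $\ell=(\bar z-u)/(1+|z|^2)$ of $L$ is smooth and nowhere
zero on $Z$, and is holomorphic on the lines of constant $z$. Define a
smooth section of $\cO(-1)$ over $\bbP^1$ by
\[ \Theta_s(z)=\sum\Res B(f,\ell^{-s}\nu_s)\,du ,\]
summing over the points of $\Sigma$ above $z$. Put $\Lambda=g^{-1}(f,zf)$.
The rational form $\Lambda\,du$ has poles only on $\Sigma$, so
$\Theta_0=0$. Let $\dot\Theta$ be the derivative at $s=0$. Since $\nu_s$
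is holomorphic,
\[ \partial_{\bar z}\dot\Theta=-\sum\Res\Lambda
\left(\frac{1}{\bar z-u}-\frac{z}{1+|z|^2}\right)du
=-\Lambda(\bar z,z)=-z|f|^2,\]
by the residue theorem in $u$. The Cauchy--Pompeiu formula gives
$\dot\Theta(0)=\frac1\pi\int|f|^2$.

On the other hand, the residue theorem on the line $z=0$ gives
\[ G_s(\nu_s,\nu_s)(0,0)=-\sum\Res B(\nu_s,\nu_s)\,\frac{du}{u}.\]
On this line the second argument is $O(s)$, and the conjugate of the
first is $uf^\sigma+O(s)$. The right hand side is therefore
$-\Theta_s(0)+O(s^2)$, which proves \eqref{eq:cross}.
\end{proof}

\section{Changing the mass}\label{sec:mass}
Let $\cE$ be admissible with $l\geq2$, and put $W=V_l$. Let
$\cA=\cE/\cE^l=\cE_{l-1}^\dagger$, let $a:\cE_{l-1}\to\cA$ be the
restriction of the pairing, and put
\[ \cF=\coker a=\cE/(\cE_{l-1}+\cE^l).\]
The composite $\cE^l\to\cE\to\cE/\cE_{l-1}$ is a map $g:W^\dagger\to W$
over $Z$. Near $\AD$ it equals $h_l^{-1}$, so it extends to $Q$. Thus
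$g>0$ and $\cF_{\mu_l}=\coker g$, and
\[ \cE=\ker(\cA\oplus WL^{-\mu_l}\to\cF),\]
where the map is the difference of the two projections. Off the support
of $\cF$ the subbundles $\cE_{l-1}$ and $\cE^l$ are orthogonal
complements, so the pairing on $\cE$ is $a^{-1}\oplus g^{-1}$. Since it
is holomorphic, the polar parts of $a^{-1}$ and $g^{-1}$ give opposite
forms on $\cF$. We give $\cF$ the second.

\begin{lemma}\label{th:flat}
For a monopole, $W$ is ample if and only if there is no flat summand of
mass $\mu_l$.
\end{lemma}
\begin{proof}
If $W$ is not ample then $W^\dagger\subset\cE L^{\mu_l}$ has a non-zero
global section. This is a solution of $D_1\Psi=D_2\Psi=0$, for the Higgs
field $\phi-\mu_l$, which is independent of $\lambda$. By \eqref{eq:lax}
it is parallel and $\phi\Psi=\mu_l\Psi$. Conversely a flat summand gives
a trivial summand of $W$.
\end{proof}

For $s\geq\mu_{l-1}$ such that $\cF_s$ is nonspecial, take the
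presentation $(W_s,g_s)$ of $\cF_s$ and define
\[ \cE[s]=\ker(\cA\oplus W_sL^{-s}\to\cF).\]
This is locally free since $\cF$ is pure. The form $a^{-1}\oplus g_s^{-1}$
is holomorphic on it because the polar parts cancel. It is
non-degenerate because $\det a$ and $\det g_s$ both vanish exactly on
the support $\Sigma$ of $\cF$, while $\det\cE[s]=\det(\cA\oplus
W_sL^{-s})(-\Sigma)$. The bundle $\cE[s]$ contains $\cE_{l-1}$, with
quotient $W_sL^{-s}$ and annihilator $W_s^\dagger L^{-s}$. So if
$g_s>0$, then $\cE[s]$ is admissible with masses
$\mu_1,\dots,\mu_{l-1},s$, and it has the same $\cE_{l-1}$, $a$ and $\cF$
as $\cE$. If $W$ is ample then $\cE[\mu_l]=\cE$.

\begin{prop}\label{th:flow}
Suppose $\cF_s$ is nonspecial and $g_s>0$ for all $s$ in an interval
$J\subset[\mu_{l-1},\infty)$. If $\cE[s]$ is the twistor bundle of a
monopole for one $s\in J$, then it is so for all $s\in J$.
\end{prop}
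\begin{proof}
The rank of $\cE[s]$ may jump, so we also use
\[ \widehat\cE[s]=\ker(\cA\oplus N_s\otimes\cO(0,1)L^{-s}\to\cF).\]
By Lemma~\ref{th:res} this is a continuous family of filtered bundles,
with $V_l=N_s\otimes\cO(0,1)$ and $U_l=K_s$, and there are exact sequences
\[ 0\to(L^{-s})^{\oplus(k-\rk W_s)}\to\widehat\cE[s]\to\cE[s]\to0 .\]
A bundle on $\bbP^1$ is trivial precisely when its twist by $\cO(-1)$ has
no cohomology. So $\widehat\cE[s]$ and $\cE[s]$ are trivial on the same
stars, and there their Higgs fields satisfy
\begin{equation}\label{eq:trace}
\tr\hat\phi_s^2=\tr\phi_s^2+(k-\rk W_s)s^2 .
\end{equation}

Let $I\subset J$ be the set of $s$ for which $\cE[s]$ is trivial on all
stars. By Proposition~\ref{th:inf}(b) these are the values that give
monopoles. The set of $(s,X)$ for which $\widehat\cE[s]|_{C_X}$ is
non-trivial is closed, and it is proper over $J$ by
Proposition~\ref{th:inf}(a). Hence $I$ is open.

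Let $s_i\in I$ converge to $s\in J$. By \eqref{eq:max} and
\eqref{eq:trace}, the functions $\tr\hat\phi_{s_i}^2$ are uniformly
bounded. They converge to $\tr\hat\phi_s^2$ wherever the latter is
defined. So $\tr\phi_s^2$ is bounded, and $s\in I$ by
Lemma~\ref{th:nosing}. Thus $I=J$.
\end{proof}

Now let $(A',\Phi')$ be a monopole with largest mass $\mu'$, and let $W'$
be the corresponding eigenbundle at infinity. A holomorphic subbundle
$0\neq V\subset W'$ is {\em full} if $W'/V\cong\cO(1)^k$ with $k\geq1$.
Refining the filtration of the twistor bundle by $V$ gives an admissible
bundle whose two largest masses both equal $\mu'$. With $\cF$ as above,
put
\[ \delta(V)=\inf\{s>0\ |\ H^0(\cF_{\mu'+s}(0,-2))\neq0\}.\]
This depends only on $W'/V$ with its quotient metric.

\begin{thm}\label{th:raise}
Always $\delta(V)>0$. For $\mu'<\mu$ there is a bijection between the
isomorphism classes of

(a) monopoles whose two largest masses are $\mu'$ and $\mu$, with no
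flat summand of mass $\mu$;

(b) pairs consisting of a monopole with largest mass $\mu'$ and a full
subbundle $V\subset W'$ with $\mu-\mu'\leq\delta(V)$.

Corresponding monopoles have the same eigenbundles at infinity, with the
same connections, for masses less than $\mu'$. The monopole in (a) has
eigenbundle $V$ of mass $\mu'$, with the induced metric, and eigenbundle
$W_\mu$ of mass $\mu$, with metric $g_\mu^{-1}$.
\end{thm}
\begin{proof}
Start with a monopole as in (a). Its bundle $W$ is ample. By the
vanishing theorem, Theorem~\ref{th:van}, $\cF_s$ is nonspecial for
$\mu'\leq s<\mu+1$. Proposition~\ref{th:pos}, applied to $\cF_\mu$, gives
$W_s\cong\cO(1)^k$ and $g_s>0$ for $\mu'\leq s<\mu$. By
Proposition~\ref{th:flow}, $\cE[\mu']$ is the twistor bundle of a
monopole. By Proposition~\ref{th:inf}(b) its top eigenbundle contains
$V=V_{l-1}$ with quotient $W_{\mu'}$, so $V$ is full. The vanishing
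just quoted gives $\mu-\mu'\leq\delta(V)$.

Conversely, start with a monopole and a full $V$. Then $\cF_{\mu'}$ is
nonspecial and $W_{\mu'}=W'/V$ has rank $k$, so $\cF_{\mu'+1}$ is
nonspecial too. For some $\delta_0>0$, both $\cF_s$ and $\cF_{s+1}$ are
therefore nonspecial on $[\mu',\mu'+\delta_0]$. In particular
$\delta(V)>0$. By Lemma~\ref{th:cont} and Proposition~\ref{th:flow},
$\cE[\mu'+\delta_0]$ gives a monopole, and Theorem~\ref{th:van} for this
monopole shows that $\cF_s$ is nonspecial on $[\mu',\mu'+1]$.

If $\mu-\mu'\leq\delta(V)$, it follows that $\cF_s$ is nonspecial on
$[\mu',\mu+1)$; here we use that $\cF_s(-1,-1)$ has Euler characteristic
zero. Lemma~\ref{th:cont} gives $g_s>0$ on $[\mu',\mu]$, and by
Proposition~\ref{th:flow} $\cE[\mu]$ gives a monopole. It has no flat
summand of mass $\mu$ because $W_\mu$ is ample.

Both constructions move within the family $\cE[s]$, which is determined
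by the filtered bundle $\cE_{l-1}$ and its pairing $a$. Hence they are
mutually inverse. The eigenbundles are given by
Proposition~\ref{th:inf}(b).
\end{proof}

Every monopole is therefore obtained from a flat one by repeatedly
adding flat summands and raising the mass of a quotient $W'/V$.

\section{Holomorphic sphere}\label{sec:sphere}
\begin{proof}[Proof of Theorem~\ref{th:sphere}]
A monopole with the single mass $\mu_1$ is flat, and its eigenbundle at
infinity is a Hermitian vector space. So when $\mu'=\mu_1$ is the only
mass, the pairs in Theorem~\ref{th:raise}(b) are full maps $q$ up to
unitary equivalence. The map $a$ is $q(\bar u)^*q(z)$, so
$\cF_{\mu_1}=\cG_q$ and $\delta(V)=\delta(q)$. Theorem~\ref{th:raise}
therefore gives a bijection between full maps with
$\mu_2-\mu_1\leq\delta(q)$ and monopoles with these two masses and no
flat summand of mass $\mu_2$. The rank is given by Lemma~\ref{th:res}.

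Take any monopole. While it has more than two masses, discard the flat
summands of largest mass and, if that mass remains, remove it using
Theorem~\ref{th:raise}. This does not change $\mu_1$, $\mu_2$, or $V_1$
with its connection. Then discard the flat summands of mass $\mu_2$. If
only one mass is left then $V_1$ is flat, $k=0$ and $q$ is constant.
Otherwise the previous paragraph gives $q$, with
$\mu_2-\mu_1\leq\delta(q)$.

The pairing on $\cE_1$ is a holomorphic map $h_1:V_1\to V_1^\dagger$. It
agrees with $q(\bar u)^*q(z)$ on the totally real surface $\AD$, hence
everywhere. It degenerates where $\cE_1\cap\cE^2\neq0$, and $\cE^2$
consists of the solutions with $e^{-\mu_1\tau}v\to0$ as
$\tau\to-\infty$. This identifies $\Sigma_q$.

It remains to prove that $q$ is unique. Since $\cO(-1)$ has no
cohomology, fullness identifies $\bbC^{k+p}$ with $H^0(V_1^*)^*$. Under
this identification $q$ is the evaluation map and the inner product is
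the tensor
\[ h_1\in H^0(Q,V_1^\dagger\otimes V_1^*)=\overline{H^0(V_1^*)}\otimes
H^0(V_1^*).\]
Both are determined by $V_1$ with its metric and connection. This
completes the proof of all three parts.
\end{proof}

\begin{remark}
A monopole for any compact group gives a $U(n)$ monopole in each unitary
representation, and hence a holomorphic sphere for each representation.
For example, exterior powers show that each line bundle
$\det(V_1\oplus\dots\oplus V_j)$, with its connection, is pulled back by
a rational normal curve.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
For $p=1$ we have $\cG_q=\cO_\Sigma(k,0)$, so $\cG_q\otimes
L^s(0,-2)=L^{s+2}(k-2,0)$.

Assume (a). The sheaf $\cF$ is both $\cO_\Sigma(k,0)L^m$ and
$\cO_\Sigma(0,k)L^{-m}$, so $L^{2m+k}|_\Sigma$ is trivial.
Theorem~\ref{th:van} gives the vanishing in (b) for $1\leq s<2m+2$. The
real structure and the triviality of $L^{2m+k}$ interchange $s$ and
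$2m+2-s$, which gives the remaining values. Thus (b) holds.

Assume (b). As in \cite[\S2]{MNS}, choose the equation $\psi$ of $\Sigma$
to be Hermitian and positive on $\AD$. Consider $\cG=\cO_\Sigma(0,k)$,
presented by $W=\cO(k)$ and $g=\psi$. The conjugate of $\cG_s(-1,-1)$ is
$L^{1-s}(k-2,0)$, so $\cG_s$ is nonspecial for $-1\leq s<1$. By
Proposition~\ref{th:pos}, $W_{-1}=\cO(1)^k$ and $g_{-1}>0$. Tensoring
this presentation with $L$ gives
\[ 0\to\cO(0,-1)^k\stackrel{a}{\to}\cO(1,0)^k\to\cG\to0,\qquad
a=g_{-1}.\]
By \eqref{eq:sign} the polar parts of $a^{-1}$ and $\psi^{-1}$ give
opposite forms on $\cG$. As in Section~\ref{sec:mass}, the bundle
\[ \cE=\ker(\cO(1,0)^k\oplus\cO(0,k)\to\cG)\]
over $Q$ has the holomorphic pairing $a^{-1}\oplus\psi^{-1}$, which is
positive on $\AD$. It is an extension of $\cO(0,k)$ by $\cO(0,-1)^k$, and
also of $\cO(1,0)^k$ by $\cO(-k,0)$. So it is trivial on the lines of
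both rulings, and hence is $\bbC^{k+1}$ with a constant positive
pairing. The pairing on the subbundle $\cO(-k,0)$ is $\psi$. Conjugating
this subbundle gives a full map $q$ with $q(\bar u)^*q(z)=\psi$. The
vanishing in (b) gives $2m\leq\delta(q)$. Thus (c) holds.

Assume (c). Theorem~\ref{th:sphere}(iii) gives a monopole with masses
$\pm m$ and $V_1=\cO(-k)$. Its bundle $V_2$ comes from the presentation
of $\cG_q\otimes L^{2m}\cong\cO_\Sigma(0,k)$, so $V_2=\cO(k)$ by
Lemma~\ref{th:res}. The monopole therefore has rank two. The function
$\tr\phi$ is harmonic and tends to zero, so it vanishes and $\det E$ is
flat. We obtain an $SU(2)$ monopole with spectral curve $\Sigma$, and
(a) holds. Finally $h^0(\cG_q\otimes L^{2m}(0,-2))=k-1$, so
$\delta(q)=2m$ when $k\geq2$.
\end{proof}

\section{Axially symmetric monopoles}\label{sec:axial}
For $0<\theta<\pi$ let $\Sigma$ be the axially symmetric curve
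\[ \psi=1+2\cos\theta\,uz+u^2z^2=0 .\]
Its components $\Sigma_\pm=\{uz=-e^{\pm i\theta}\}$ are exchanged by
$\sigma$ and meet transversally at $(\infty,0)$ and $(0,\infty)$. The
bundle $L^b|_\Sigma$ has frames $\alpha=(-u)^b$ away from $(0,\infty)$
and $\beta=z^{-b}$ away from $(\infty,0)$. Their branches are fixed by
\begin{align*}
\arg(-u)&=\arg(\bar z-u)-\arg(1+|z|^2e^{\mp i\theta}),\\
\arg(1/z)&=\arg(\bar z-u)-\arg(|z|^2+e^{\pm i\theta})
\end{align*}
on $\Sigma_\pm$, with principal values in the last terms. Hence
$\alpha=e^{\pm i\theta b}\beta$ on $\Sigma_\pm$. So $L^b|_\Sigma$ has a
non-zero section precisely when $\theta b\in\pi\bbZ$, and it is then
trivial. The pairing $\langle\beta,\alpha\rangle$ is constant on each
component. It equals $1$ at $(\infty,0)$, since both frames restrict to
$\lambda^{-b}$ on the star of $(0,1)$. Therefore
\begin{equation}\label{eq:axial}
\langle\beta,\beta\rangle=e^{\mp i\theta b},\qquad
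\langle\alpha,\alpha\rangle=e^{\pm i\theta b}\qquad\mbox{on }\Sigma_\pm .
\end{equation}
For $\theta<\pi/2$ we have $\Sigma=\Sigma_q$ for the full map
$q=(1,\sqrt{2\cos\theta}\,z,z^2)$, and $\delta(q)=\pi/\theta-2$. This
agrees with the $SU(2)$ mass found in \cite{MNS}.

The example below was suggested by the Nahm data of Euclidean $SU(3)$
monopoles of charge $(2,1)$ \cite{HIM}. There the position of the third
monopole ranges over an ellipsoid, which can collapse to a doubly
covered disc.

\begin{proof}[Proof of Theorem~\ref{th:holo}]
A monopole with one mass is flat. A monopole with two masses is either
flat or the sum of a monopole as in Theorem~\ref{th:sphere}(iii) and flat
summands of mass $\mu_2$. It is therefore determined by its rank and the
connection on $V_1$.

Let $l\geq3$. Put $\delta=\mu_2-\mu_1$ and $\theta=\pi/(2\delta+3)$, and
take $q$ as above. Then $\delta<\delta(q)=2\delta+1$, so $q$ gives a rank
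three monopole $(A',\Phi')$ with masses $\mu_1,\mu_2$. Its top
eigenbundle is $W'=N\otimes\cO(1)$, where
\[ N=H^0(\Sigma,L^\delta(2,-1))=H^0(\Sigma,L^b(1,0)),\qquad b=\delta+1.\]
A basis of $N$ is $\nu_1=\beta\cdot1$, $\nu_2=\alpha\cdot u$, where $1$
and $u$ are the standard sections of $\cO(1,0)$. Each basis vector
vanishes at the node where its frame is undefined. By \eqref{eq:axial},
up to a common sign, the values on $\Sigma_\pm$ of $\psi B(\nu_1,\nu_1)$
and $\psi B(\nu_2,\nu_2)$ are
\[ e^{\mp i\theta b}\qquad\mbox{and}\qquad
uz\,e^{\pm i\theta b}=-e^{\pm i\theta(b+1)}.\]
These agree because $\theta(2b+1)=\pi$. Hence
$G(\nu_1,\nu_1)=G(\nu_2,\nu_2)$.

Thus $\nu_1$ and $\nu_2$ span distinct subbundles $V',V''\cong\cO(1)$ of
$W'$ with the same metric. The two quotients are $\cO(1)$. They also have
the same metric, since in each case its product with the metric of the
subbundle is the metric of $\det W'$. So $V'$ and $V''$ are full, and
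their sheaves $\cF$ are supported on the same $(1,1)$ curve, a star.
Every $L^s$ is trivial on this curve. Hence
$\delta(V')=\delta(V'')=\infty$, and each $g_s$ is a positive multiple of
the equation of the star. Theorem~\ref{th:raise} gives two $U(3)$
monopoles with masses $\mu_1,\mu_2,\mu_3$ and the same connection at
infinity.

If they were equivalent, an automorphism of $(A',\Phi')$ would take $V'$
to $V''$. But an automorphism acts on the line bundle $V_1$ by a scalar.
It then acts by the same scalar on $\cG_q$, and on
$W'\subset\pi_{z*}(\cG_q\otimes L^\delta)$. So the two monopoles are
inequivalent.

Their eigenbundles have degrees $-2,1,1$, so neither has a flat summand.
They therefore remain inequivalent after we add flat summands to obtain
the given masses and multiplicities. If the masses, counted with
multiplicity, sum to zero, the determinant is flat and the gauge group is
$SU(n)$.
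\end{proof}

\begin{remark}\label{rem:integer}
The conjecture in \cite{MS2} asks for vanishing only at integers $s$.
This cannot replace Theorem~\ref{th:curve}(b). For $\theta=3\pi/4$ and
$m=1$, the bundle $L^4|_\Sigma$ is trivial and $L$, $L^2$, $L^3$ have no
sections. The reality condition of \cite{MS2} is governed by the sign of
the pairing of the trivialising section with itself, which by
\eqref{eq:axial} is the same as for the monopole curve $\theta=\pi/4$.
But $L^{4/3}|_\Sigma$ is trivial, so $\Sigma$ is not a spectral curve of
mass $1$.
\end{remark}

\section{The vanishing theorem}
\begin{thm}\label{th:van}
For a monopole with masses $\mu_1<\dots<\mu_l$, $l\geq2$, the sheaf
$\cF_s$ of Section~\ref{sec:mass} is nonspecial for $\mu_{l-1}\leq
s<\mu_l+1$.
\end{thm}

For $SU(2)$ the range $\mu_1\leq s\leq\mu_2$ is the vanishing theorem of
\cite{MNS}. The case needed there to show that the sphere is full lies in
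that range only when $m\geq1/2$. Like \cite{Hit2} and \cite{MNS}, we use
a Penrose transform. For $s>\mu_l$ the transform need not be square
integrable, and we replace integration by parts by a barrier argument
similar to that of Guillarmou and Qing \cite{GQ}.

Add a constant to $\phi$ so that $\mu_l=0$, and put $\delta=-\mu_{l-1}$.
Then $\phi\leq0$ by \eqref{eq:max}, and $-\delta\leq s<1$. The Euler
characteristic of $\cF_s(-1,-1)$ is independent of $s$ and vanishes at
$s=0$. So it suffices to show that any $f\in H^0(\cF_s(-1,-1))$ is zero.

\subsection{The Penrose transform}
Lift $f$ locally to $WL^s(-1,-1)$ and apply $g^{-1}$. This gives the
polar part, along the support $\Sigma$ of $\cF$, of a section of $\cE
L^s(-1,-1)$, represented by meromorphic sections of $\cE^l$. Subtracting
a local holomorphic lift of $f$ to $\cE$ shows that it is also
represented by meromorphic sections of $\cE_{l-1}$.

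The class of this polar part in $H^1(Z,\cE L^s(-1,-1))$ restricts on each
star to an element $\xi(X)\in H^1(C_X,\cE(-2))=E_X$, and $\xi$ is a
smooth section of $E$. Here $\cO(-1,-1)|_{C_X}$ is identified with the
canonical bundle by the Poincar\'e residue for the equation
$((z-x)(u-\bar x)+t^2)/t$ of $C_X$. This identification is invariant
under isometries and sends the affine frame to $t\,d\lambda/\lambda$.

For generic $X$ we thus have $\xi=t\Psi_0$, where
$\Psi_j=\sum\Res\Psi\lambda^{-j-1}d\lambda$ and the $\Psi$ are local
representatives of the polar part. These are annihilated by
\eqref{eq:lax} with $\phi_s=\phi-s$ in place of $\phi$. Therefore
\[ 2t\nabla_{\bar x}\Psi_0=-(t\nabla_t-\phi_s+1)\Psi_{-1},\qquad
(t\nabla_t+\phi_s)\Psi_0=2t\nabla_x\Psi_{-1}.\]
Eliminating $\Psi_{-1}$ by means of \eqref{eq:bog} gives
\[ \left((t\nabla_t-\phi_s)(t\nabla_t+\phi_s)+4t^2\nabla_x\nabla_{\bar
x}\right)\Psi_0=0,\]
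which by the second equation of \eqref{eq:bog} is
\begin{equation}\label{eq:lap}
(\nabla^*\nabla-1+\phi_s^2)\,\xi=0 .
\end{equation}
By continuity this holds on all of $\bbH^3$.

\subsection{Asymptotics}
Use the notation of the proof of Proposition~\ref{th:inf}, with $\mu-s$
in place of $\mu$. For small $x,t$ the points of $\Sigma\cap C_X$ with
$|\lambda|<1$ have $|u|\geq2\rho$. Let $R_+(u,z;\bar x)$ be the unique
rational section of $\cO(-1)$ in the variable $u$ having the polar part
of $P_oY^o$. It is holomorphic near the origin and its last block is
zero. Define $R_-(u,z;x)$ in the same way from the trivialisation
$\eta'$, with $u$ and $z$ interchanged. Only its last block can be
non-zero. In the frame $c$,
\[ \xi=\frac{t}{2\pi i}\oint_{|\lambda|=1}
\left(S^{-1}t^{s-\mu}R_+-(TS)^{-1}t^{\mu-s}R_-\right)
\frac{d\lambda}{\lambda}.\]
Using the symmetry $(t,\lambda)\mapsto(-t,-\lambda)$ as before, we obtain
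\begin{equation}\label{eq:exp}
\xi=t^{1-s}\left(\xi_l(x)+O(t^2)\right)+\sum_{j<l}t^{1+s-\mu_j}
\left(\xi_j(x)+O(t^2)\right).
\end{equation}
Here $\xi_l=-h_l^{-1}R_-(\bar x,x;x)$, and for $j<l$ the vector $\xi_j$ is
the $j$th block of $R_+(\bar x,x;\bar x)$. A term is absent if the
corresponding block of $R_\pm$ vanishes identically.

\begin{lemma}\label{th:inj}
If $f\neq0$ then $\xi\neq0$.
\end{lemma}
\begin{proof}
Since $\cF$ is pure, the polar part is non-zero along a component of
$\Sigma$, and so on the generic line of either ruling. On a generic line
of constant $u$, let $\omega(z)\neq0$ be the polar part in $\cE^l$. Then
\[ R_-(u,x;x)=-\sum\Res\,\omega(z)(z-x)^{s-1}dz .\]
Because $s-1<0$, this function of $x$ becomes unbounded when continued
analytically towards a pole of $\omega$. So it is not identically zero,
and since the set $u=\bar x$ is totally real, $\xi_l\not\equiv0$.

Let $j<l$ be the largest index for which the $j$th block of the polar
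part of $Y^o$ is non-zero. The higher blocks of $R_+$ vanish, and the
unipotent matrix $P_o$ does not change the polar part in the $j$th block.
The same argument, with exponent $\mu_j-s-1<0$, gives $\xi_j\not\equiv0$.
The smallest exponent in \eqref{eq:exp} is $1-s$ or $1+s-\mu_j$. As
$\xi_l$ and $\xi_j$ lie in different blocks, its coefficient is non-zero.
\end{proof}

\subsection{Completion of the proof}
Put $s_+=\max(s,0)$. Since $\phi\leq0$ we have $\phi_s^2\geq s_+^2$. By
\eqref{eq:lap} and Kato's inequality, $\nabla^2|\xi|\geq(s_+^2-1)|\xi|$
wherever $\xi\neq0$, where $\nabla^2$ is the scalar Laplacian. The
positive function
\[ \chi=\frac{\sinh(sr)}{\sinh r}\quad(s>0),\qquad
\chi=\frac{r}{\sinh r}\quad(s\leq0)\]
satisfies $\nabla^2\chi=(s_+^2-1)\chi$. So $F=|\xi|/\chi$ satisfies
$\operatorname{div}(\chi^2\nabla F)\geq0$ where it is positive. By the
strong maximum principle, $F$ is constant if it attains a positive
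maximum in $\bbH^3$.

If $s\leq0$, every exponent in \eqref{eq:exp} is at least $1$. Then $F$
tends to zero at infinity, so $\xi=0$.

If $0<s<1$, then \eqref{eq:exp} and \eqref{eq:H} give
\[ |\xi|=t^{1-s}\left(|\xi_l(x)|+O(t^2)+O(t^{2s+\delta})\right),\qquad
\chi=e^{(s-1)r}\left(1-e^{-2sr}+O(e^{-2r})\right).\]
Thus $F$ extends continuously to the closed ball. Let $F_0$ be its
maximum on the boundary. If $F_0=0$ then $\xi=0$ as before. Otherwise,
choose coordinates in which $F_0$ is attained at $x=0$ and the origin is
$(0,1)$. On the ray $x=0$ we have $t=e^{-r}$, so
\[ F=F_0\left(1+t^{2s}+o(t^{2s})\right)>F_0\]
for small $t$. Then $F$ is non-constant and attains a positive interior
maximum, which is impossible.

Hence $\xi=0$ in all cases, and $f=0$ by Lemma~\ref{th:inj}. This proves
Theorem~\ref{th:van}. \qed

\end{document}
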